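# Long-time asymptotics of the soliton gas for the focusing Hirota equation with second- and third-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the soliton gas (the limit $N\to\infty$ of $N$-soliton solutions) of the focusing Hirota equation when both dispersion coefficients $\alpha,\beta$ may be nonzero. The spectrum fills a segment with arbitrary endpoints in the upper half-plane, and the density is analytic and zero-free. Along every ray $x=\xi t$, transition rays included, the gas is asymptotic to an explicit finite-gap solution of genus at most three. For the segment $[ia,ib]$ we find the order of the asymptotic sectors for all $\alpha\ne0$, $\beta\geq 0$. The two elliptic sectors known for $\alpha=0$ are always separated by a sector of genus two or three. For small $\alpha$ this sector has genus three, and we compute its width to first order.

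**Mathematics Subject Classification:** Primary 35Q55, 35Q15, 37K15; Secondary 35C20

## 1 Introduction

Soliton gases go back to Zakharov [1]. Girotti, Grava, Jenkins and McLaughlin [2] described a dense KdV gas by a Riemann–Hilbert problem (RHP) and found three sectors at large time: a vacuum, a modulated elliptic wave and an unmodulated elliptic wave. The mKdV gas behaves in the same way [3]. Bertola, Grava and Orsatti [4] constructed gases of the focusing nonlinear Schrödinger (NLS) equation and obtained large-space asymptotics.

The Hirota equation [5]
$$iq_t+\alpha(q_{xx}+2|q|^2q)+i\beta(q_{xxx}+6|q|^2q_x)=0\tag{1.1}$$
combines the NLS and complex mKdV flows and models ultra-short optical pulses. Weng and Yan [6] studied its gas with spectrum on $[ia,ib]$, $0<a<b$. They found the large-space behavior and, for $\alpha=0$, the three long-time sectors. They left two questions open: the region $x/t<4\beta b^2$ when $\alpha\beta\ne0$, and spectra off the imaginary axis.

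The closest later work known to us is by Yan, Geng and Wei [7], who treat a slanted segment for $\beta=0$. They obtain three sectors under two hypotheses. One endpoint must lie on the curve traced by the moving branch point that issues from the other, and the limiting band must avoid the real axis.

In this paper we answer both questions of [6] for $\beta\ge0$ and analytic zero-free densities, with no hypothesis on the endpoints.

- Theorem 4.1 gives the leading term and an error bound on every ray. The genus never exceeds three.
- Theorem 5.1 orders the sectors for the gas of [6] and shows that the three-sector picture fails for every $\alpha\neq0$.
- Proposition 5.1 shows that for small $\alpha$ the critical ray $\xi=\xi_c$ of [6] opens into a genus-three sector whose width is linear in $|\alpha|$ to leading order.

We use the nonlinear steepest descent method [8, 9]. Characterizing a $g$-function by an extremal problem is an idea from [10, 11]. The version below adds an obstacle to the Dirichlet energy problem of Bertola and Tovbis [12]. Bands that cross the real axis, and genus-three sectors, appear for step-like NLS data in [13, 14]. The sectors are ordered by means of polarization [15].

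The paper is organized as follows. Sec. 2 sets up the RHP, and Sec. 3 constructs and classifies the $g$-function. Sec. 4 gives the asymptotics on an arbitrary ray. Sec. 5 treats the segment $[ia,ib]$, and Sec. 6 contains conclusions.

## 2 Soliton gas and its Riemann–Hilbert problem

Write $f^*(z)=\overline{f(\bar z)}$ and
$$L(s)=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad J(s)=\begin{pmatrix}0&-1/s\\ s&0\end{pmatrix}.$$
Fix distinct points $A,B\in\mathbb C_+$, called the *anchors*, and let $\Gamma$ be the segment from $A$ to $B$. Throughout, **$r$ is analytic and zero-free in a neighborhood of $\overline{\mathbb C_+}$**. Put
$$\theta=xz+(2\alpha z^2+4\beta z^3)t,\qquad \rho=re^{2i\theta}.$$

**RHP 1.** Find a $2\times2$ matrix function $M(x,t;z)$ with these properties.

- Analyticity: $M$ is analytic off $\Gamma\cup\bar\Gamma$, with at most logarithmic singularities at the endpoints.
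- Jump condition: $M_+=M_-L(\rho)$ on $\Gamma$.
- Symmetry: $M=\sigma_2M^*\sigma_2$.
- Normalization: $M=\mathbb I+\mathcal O(z^{-1})$ as $z\to\infty$.

The gas is $q=2i\lim_{z\to\infty}zM_{12}$. For $\Gamma=[ia,ib]$, and $r$ equal to $2i$ times the density of [6], this is RHP 4 of [6].

By Zhou's vanishing lemma [16], RHP 1 is uniquely solvable for all real $x,t$. The function $q$ is a smooth solution of (1.1) and a locally uniform limit of $N$-soliton solutions. See [7, Sec. 2], where the degree of $\theta$ plays no role.

All later constructions respect the symmetry, so we describe them only in $\overline{\mathbb C_+}$. The mirror image of an arc from $z_1$ to $z_2$ is oriented from $\bar z_2$ to $\bar z_1$.

We write $\theta=\lambda\vartheta+\theta_0$ with $\lambda\to+\infty$ and consider two regimes.

- **(T)** $\lambda=t$, $x=\xi t+x'$ with $x'$ bounded, and $\vartheta=\xi z+2\alpha z^2+4\beta z^3$. Here $\beta>0$, or $\beta=0\ne\alpha$.
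- **(S)** $\lambda=-x$, $t$ is bounded, and $\vartheta=-z$.

Let $d=\deg\vartheta\le3$. In both regimes, near infinity in $\mathbb C_+$, the set $\{\operatorname{Im}\vartheta<0\}$ is a single sector, and every sector of $\{\operatorname{Im}\vartheta>0\}$ borders on $\mathbb R$.

## 3 The $g$-function

We work with the imaginary part $u$ of the modified phase.

**Definition.** A continuous real function $u\in H^1_{\rm loc}(\mathbb C)$ with $u(\bar z)=-u(z)$ is *admissible* if the following hold.

- **(G1)** $Q=(2i\partial_z u)^2$ agrees a.e. with a rational function whose finite poles are simple and lie in $\{A,B,\bar A,\bar B\}$.
- **(G2)** $u$ is superharmonic in $\mathbb C_+$ and harmonic where $u\neq0$. The function $v=u-\operatorname{Im}\vartheta$ is harmonic near $\infty$ and vanishes at $\infty$.
- **(G3)** There is a simple piecewise analytic arc $K\subset\overline{\mathbb C_+}$ from $A$ to $B$ such that $u\ge0$ on $K$ and $u$ is harmonic in $\mathbb C_+\setminus K$.

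Let $\Omega_\pm=\{z\in\mathbb C_+:\pm u>0\}$.

### 3.1 Local structure and existence

**Lemma 3.1.** *Assume (G1) and (G2). Let $u(z_0)=0$, and let $Q$ have order $n\ge-1$ at $z_0$. Near $z_0$ the zero set of $u$ consists of $n+2$ rays at equal angles. In each sector between them, $u=\pm|\operatorname{Im}\int_{z_0}^z\sqrt Q\,dz|$. Two positive sectors in $\mathbb C_+$ are never adjacent.*

*Proof.* In a local coordinate $s_1+is_2=\int\sqrt Q\,dz$, condition (G1) says that $u=f(s_2)$ with $|f'|=1$ a.e. Since $u=0$ on $\mathbb R$, this forces $Q\ge0$ on $\mathbb R$.

The rays $\operatorname{Im}\int_{z_0}^z\sqrt Q\,dz=0$ therefore cut a neighborhood of $z_0$ into $n+2$ sectors, each lying in one half-plane and each mapped onto a half-disc. In $\mathbb C_+$ the function $f$ is concave, so it has at most one kink. After shrinking the neighborhood, $f=\pm s_2$ in each sector. Adjacent positive sectors would contradict superharmonicity. ∎

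A zero arc in $\mathbb C_+$ with $\Omega_-$ on both sides is called a *band*. The function $u$ is not harmonic on a band. Every other zero arc separates $\Omega_+$ from $\Omega_-$.

**Lemma 3.2.** *An admissible function exists.*

*Proof.* Consider pairs $(K,v)$ such that:

- $K\subset\overline{\mathbb C_+}\cup\{\infty\}$ is a continuum containing $A$ and $B$;
- $v$ lies in the completion of $C_c^\infty(\mathbb C_+)$ in the Dirichlet norm;
- $u=\operatorname{Im}\vartheta+v\ge0$ quasi-everywhere on $K\cap\mathbb C_+$.

We minimize $\mathcal D(v)=\int_{\mathbb C_+}|\nabla v|^2$ over these pairs.

*Step 1: a minimizer exists.* We use Šverák's theorem [17] in the following form. Let $\mathbb D$ be a disc, and let $Z_n$ be compact sets with $\partial\mathbb D\subset Z_n\subset\overline{\mathbb D}$. Suppose that they have a bounded number of components and converge to $Z$ in the Hausdorff metric. Then weak limits of functions in $H_0^1(\mathbb D\setminus Z_n)$ belong to $H_0^1(\mathbb D\setminus Z)$.

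Take a minimizing sequence with $K_n\to K$ and $v_n\rightharpoonup v$. For $\mathbb D\Subset\mathbb C_+$ the sets $Z_n=(K_n\cap\overline{\mathbb D})\cup\partial\mathbb D$ have at most two components. Apply the theorem to $\chi\min(u_n,0)$ with $\chi\in C_c^\infty(\mathbb D)$. It shows that $(K,v)$ is a competitor, hence a minimizer.

*Step 2: (G1).* Extend $u$ as an odd function. Since $\operatorname{Im}\vartheta$ is harmonic, a compactly supported change of $u$ alters $\mathcal D$ exactly as it alters the Dirichlet integral of $u$.

Let $X=X^*$ be a smooth compactly supported vector field that vanishes near $A,B,\bar A,\bar B$. Moving $K$ and $u$ by its flow produces competitors, and the first variation gives $\operatorname{Re}\int Q\,\partial_{\bar z}X=0$. Because $Q^*=Q$, the restriction $X=X^*$ can be dropped. By Weyl's lemma $Q$ is holomorphic off the four points. It has at most simple poles there, because $|Q|=|\nabla u|^2$ is locally integrable.

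With $f=2i\partial_zv\in L^2(\mathbb C)$ we have $Q-\vartheta'^2=2\vartheta'f+f^2$. Averaging over the disc of radius $|z|/2$ about $z$ gives $Q-\vartheta'^2=o(|z|^{d-2})$. Hence $Q$ is rational, and near infinity $\sqrt Q$ has a primitive $h_\infty=\vartheta+\mathcal O(z^{-1})$. Since $|\nabla u|=|Q|^{1/2}$, the function $u$ is continuous. So $u\ge0$ at every finite point of $K$.

*Step 3: (G2).* We may add to $v$ any nonnegative test function, or any small test function supported in $\{u\ne0\}$. This gives the first sentence of (G2).

Near infinity, $u$ is locally a function of $\operatorname{Im}h_\infty$ with slope $\pm1$. The slope is constant along the level half-lines of $\operatorname{Im}h_\infty$ that run to infinity, and these cover a neighborhood of infinity. If the slope were $-1$ on a set of half-lines of positive measure, $\mathcal D(v)$ would be infinite. Hence $u=\operatorname{Im}h_\infty$ near infinity.

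*Step 4: (G3).* By Lemma 3.1, the set $\{u\ge0\}\cap\overline{\mathbb C_+}$ is locally connected by piecewise analytic arcs. Its only unbounded component is the one containing $\mathbb R$. Thus $A$ and $B$ lie in one component, and we can join them there by a simple arc $K'$. The pair $(K',v)$ is also a minimizer, so $u$ is harmonic in $\mathbb C_+\setminus K'$. ∎

### 3.2 Classification

Put $\Omega_0=\mathbb R\cup\overline{\Omega_+}$. An anchor is *active* if it does not lie in $\Omega_0$.

**Lemma 3.3.** *Let $u$ be admissible. Then $K$ can be chosen so that the following hold.*

*(a) Either $K$ is a single band disjoint from $\Omega_0$ (an* isolated *band), or $K=\gamma_A\cup K_0\cup\gamma_B$ with $K_0\subset\Omega_0$. Here $\gamma_A$ is a band from $A$ to a point $E_A\in\Omega_0$, and $\gamma_B$ is a band from a point $E_B\in\Omega_0$ to $B$. The band of an inactive anchor reduces to that anchor. There are no other bands.*

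*(b) The poles of $Q$ in $\mathbb C_+$ are exactly the active anchors, and $Q$ has no zeros on the bands outside $\Omega_0$. At a non-real point of $\partial\Omega_+$, the order of $Q$ equals the number of nontrivial bands ending there. All other zeros of $Q$ in $\overline{\mathbb C_+}$ have even order.*

*(c) Apart from its endpoints, $K_0$ lies in $\Omega_+\cup I$, where $I=K\cap\mathbb R$ is a compact interval, possibly empty or a point. The normal derivative $u_y$ is negative in the interior of $I$, and $Q$ vanishes at the endpoints of $I$. We can take $I=\emptyset$ if $E_A,E_B$ are non-real and lie in the closure of one component of $\Omega_+$.*

*Proof.* By the maximum principle, $\Omega_\pm$ have no bounded components. The behavior at infinity then shows that $\Omega_-$ is connected and that each component of $\Omega_+$ borders on a real half-line. Hence $\Omega_0$ is arcwise connected, and
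$$\text{no Jordan curve in }\{u\ge0\}\cap\overline{\mathbb C_+}\text{ encloses a point of }\Omega_-.\tag{3.1}$$

(a) All bands lie on $K$. At a point of $K\setminus\Omega_0$ every zero ray is a band. A subarc of $K$ outside $\Omega_0$ with both ends in $\Omega_0$ could be closed up in $\Omega_0$, contradicting (3.1). This proves (a).

(b) Since $K$ is simple, Lemma 3.1 gives $n+2=2$ at interior points of $K\setminus\Omega_0$ and $n+2=1$ at active anchors.

A non-real point of $\partial\Omega_+$ has only one positive sector. Indeed, two such sectors could be joined through $\Omega_+\cup\mathbb R$, giving a Jordan curve that violates (3.1). So exactly two rays there are not bands, and $n$ is the number of bands. At the remaining points of $\mathbb C_+$ the function $u$ is harmonic, so $Q$ is locally a square. On $\mathbb R$ we have $Q\ge0$.

(c) The set $I_0=\overline{\Omega_-}\cap\mathbb R$ is an interval, because a crosscut in $\Omega_-$ cannot cut off a part of $\Omega_+$. If $E_A,E_B$ are non-real and lie in the closure of one component of $\Omega_+$, join them inside that component.

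Otherwise $I_0\neq\emptyset$. Join each non-real one of the two points, through its component of $\Omega_+$, to a finite endpoint of $I_0$. A real one already lies in $I_0$. Connect the two resulting real points by $I\subset I_0$.

At least two sectors of $\mathbb C_+$ meet at an endpoint of $I$, so $Q$ vanishes there. At an interior point of $I$ all sectors in $\mathbb C_+$ are negative and no band ends. So there is only one such sector, and $u_y<0$. ∎

We call an end of a band in $\Omega_0$

- a *root* if it is real;
- a *soft edge* if it is non-real and ends one band;
- a *corner* if it is non-real and ends both bands.

At a corner the two bands meet at a right angle, and we regard them as one band from $A$ to $B$.

Let $\Sigma$ be the union of the bands, oriented as $K$. Let $e_0,\dots,e_g$ be the active anchors and the soft edges, so that $g\le3$. Put
$$R(z)=\prod_{j=0}^g\big[(z-e_j)(z-\bar e_j)\big]^{1/2}\sim z^{g+1},$$
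with cuts $\Sigma\cup\bar\Sigma$. If there is no band, then $g=-1$ and $R=1$. By Lemma 3.3,
$$h':=2i\partial_zu=\frac{P(z)}{R(z)}=\vartheta'+\mathcal O(z^{-2})\tag{3.2}$$
for a real polynomial $P$ that vanishes at the soft edges. The function equal to $u$ and $-u$ on the two sheets of the curve of $R$ is single-valued, so all periods of $dh$ are real. This property and (3.2) determine $dh$ from the branch points.

## 4 Asymptotics along an arbitrary ray

Fix an admissible $u$, with $K$ as in Lemma 3.3.

### 4.1 Opening lenses

Let $N(z)$ be the winding number about $z$ of $K$ followed by the reversed $\Gamma$. Replace $M$ by $ML(N\rho)$ in $\mathbb C_+$. This moves the jump $L(\rho)$ from $\Gamma$ to $K\cap\mathbb C_+$. On $I$, oriented from left to right, it creates the jump $U(\varepsilon\rho^*)L(\varepsilon\rho)$. Here $\varepsilon=1$ if $K$ traverses $I$ from left to right, and $\varepsilon=-1$ otherwise.

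With $\Delta=1+rr^*$ we have
$$L(\rho)=U(1/\rho)J(\rho)U(1/\rho),\qquad U(\varepsilon\rho^*)L(\varepsilon\rho)=L(\varepsilon\rho/\Delta)\,\Delta^{\sigma_3}\,U(\varepsilon\rho^*/\Delta).$$

Open thin lenses around the bands and around $I$. In $\mathbb C_+$ their boundaries lie in $\Omega_-$, apart from the ends of the bands and of $I$. The one exception is a corner, through which the outer lens boundary passes along the path of steepest descent of $u$.

Multiply by $U(-1/\rho)$ on the left of the bands, by $U(1/\rho)$ on their right, and by $U(-\varepsilon\rho^*/\Delta)$ above $I$. The resulting matrix $T$ has the jumps
$$V_T=\begin{cases}J(\rho)&\text{on }\Sigma,\\ \Delta^{\sigma_3}&\text{on }I,\\ L(\rho)&\text{on }K\cap\Omega_+,\\ U(1/\rho),\ \ U(\varepsilon\rho^*/\Delta)&\text{on the lens boundaries of }\Sigma\text{ and of }I.\end{cases}\tag{4.1}$$

### 4.2 The outer parametrix

**RHP 2.** Find a $2\times 2$ matrix function $M^o$ with these properties.

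- Analyticity: $M^o$ is analytic off $\Sigma\cup\bar\Sigma\cup I$. It has at most quarter-root singularities at the branch points and is bounded elsewhere.
- Jump condition: $M^o$ has the first two jumps in (4.1).
- Symmetry and normalization: as in RHP 1.

Consider a band that has no root. Join the mirror image of its initial point to that point by a symmetric arc, called a *bridge*. The bridges can be chosen disjoint, and otherwise away from the bands, the anchors and the endpoints of $I$.

Assign a real constant $\varphi$ to each band and its mirror image, and a real constant $\psi$ to each bridge. There are $g+1$ constants in all. Let $w=\log r+2i\theta$ on $\Sigma$ and $w=-(\log r)^*+2i\theta$ on $\bar\Sigma$. Define
$$F(z)=\frac{R(z)}{2\pi i}\int\frac{dm(s)}{s-z},\qquad 
dm=\begin{cases}(i\varphi-w)\,ds/R_+&\text{on }\Sigma\cup\bar\Sigma,\\ i\psi\,ds/R&\text{on the bridges},\\ -\log\Delta\,ds/R&\text{on }I.\end{cases}$$
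Then $F^*=-F$. The requirement $F(\infty)=0$ reads
$$\int s^j\,dm(s)=0,\qquad j=0,\dots,g,\tag{4.2}$$
and by the symmetry these are $g+1$ real linear equations.

They determine the constants uniquely. Indeed, for a solution of the homogeneous system, $\operatorname{Re}F$ extends to a bounded odd harmonic function on the compact curve. So $F=0$, and the constants vanish.

The matrix $\widehat Y=M^oe^{F\sigma_3}$ must have the jumps $J(e^{i\varphi})$ on $\Sigma\cup\bar\Sigma$ and $e^{i\psi\sigma_3}$ on the bridges. We replace these contours by disjoint symmetric arcs $\ell_j$ from $\bar e_j$ to $e_j$, carrying jumps $J(e^{i\omega_j})$.

- A rooted band and its mirror image form one arc $\ell_j$. It has $\omega_j=\varphi$ if the band ends at $B$, and $\omega_j=\varphi+\pi$ if it starts at $A$. Two such arcs that touch can be pulled apart.
- For a band from $e$ to $e'$ without a root, draw a symmetric arc from $\bar e'$ to $e'$ just to the right of the chain $\bar e'\to\bar e\to e\to e'$. Multiply $\widehat Y$ by $J(e^{i\varphi})$ between the chain and this arc. The jumps on the band and its mirror image disappear. The new arc has $\omega_j=\varphi$, and the bridge has $\omega_j=\varphi+\psi+\pi$.

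This is the standard finite-gap problem [18, Sec. 2]. Let $\Theta$ be the Riemann theta function and $\mathbf u_\infty$ the Abel image of $\infty$, with the conventions of [18]. Put $W_j=(\omega_0-\omega_j)/2\pi$ for $1\le j\le g$. By [18], the problem has a solution in theta quotients whenever $\Theta(W)\ne0$, and
$$q^o(x,t):=2i\lim_{z\to\infty}zM^o_{12}=ie^{-i\omega_0}\Big(\sum_{j=0}^g\operatorname{Im}e_j\Big)\frac{\Theta(0)\,\Theta(2\mathbf u_\infty+W)}{\Theta(2\mathbf u_\infty)\,\Theta(W)}.\tag{4.3}$$
For $g=0$ the quotient is $1$. If there is no band, then $q^o=0$.

The condition $\Theta(W)\ne0$ holds for all real $W$. Otherwise the theta quotients would give a nonzero row solution $\mathbf y$ that vanishes at infinity. Since the jumps are unitary, $\mathbf y(z)\mathbf y(\bar z)^\dagger$ would be entire and vanish at infinity, forcing $\mathbf y=0$ on $\mathbb R$.

Consequently $\widehat Y$ is bounded uniformly in $\lambda$, apart from its quarter-root singularities. By (4.2), the phases $\omega_j$ are affine functions of $x$ and $t$.

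**Lemma 4.1.** *We have $F=i\lambda(h-\vartheta)+F_0$, where $h-\vartheta$ vanishes at infinity and $\operatorname{Im}h=u$. The function $F_0$ is independent of $\lambda$, and $\operatorname{Re}F_0$ is bounded. In each sector at an endpoint $\mu$ of $I$,*
$$F_0=\pm i\nu\log(z-\mu)+\mathrm{const}+\mathcal O\big((z-\mu)\log(z-\mu)\big),$$
*where $\nu$ is real and the sign changes exactly across bands.*

*Proof.* The period of $dh$ around a symmetric component of the union of cuts and bridges is real. By symmetry it is also imaginary. So $h$ is single-valued in the complement of this union.

Moreover $h_++h_-$ is a real constant on each band, with the same value on its mirror image, and $h_+-h_-$ is a real constant on each bridge. By uniqueness in (4.2), $i\lambda(h-\vartheta)$ is the part of $F$ produced by the term $2i\lambda\vartheta$ of $w$.

The remainder $F_0$ is bounded at the branch points. At $\mu$, the densities on the two halves of a cut differ by $\log|r(\mu)|^2/R_+(\mu)$, which is real. The density on $I$ is also real. The endpoint behavior of Cauchy integrals now gives the expansion. ∎

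In particular, on bounded subsets of $\mathbb C_+$,
$$|e^F|\asymp e^{-\lambda v},\qquad |\rho e^{2F}|\asymp e^{-2\lambda u},\qquad |\rho^{-1}e^{-2F}|+|\rho^*e^{-2F}|\lesssim e^{2\lambda u},\tag{4.4}$$
where $\rho^*$ is only used near $I$. Thus $T(M^o)^{-1}$ has exponentially small jumps outside fixed discs around the anchors, the soft edges, a corner and the endpoints of $I$.

### 4.3 The local parametrices

In each disc we construct a parametrix $M^p$.

**Branch points.** At $e=e_j$ the matrix $T\rho^{-\sigma_3/2}$ has the constant jumps $J(1)$, $U(1)$ and possibly $L(1)$. Conjugate them by $\sigma=\sigma_1$ if the band ends at $e$, and by $\sigma=\sigma_1\sigma_3$ if it starts there. They become the jumps of one of three known model problems $\Psi(\zeta)$. Let $\tilde h$ be the primitive of $h'$ that vanishes at $e$.

| Point $e$ | Model | Coordinate | Error $\epsilon$ |
|---|---|---|---|
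| active anchor | Bessel [19] | $2\zeta^{1/2}=i\lambda\tilde h$ | $\lambda^{-1}$ |
| soft edge, not an anchor | Airy [20] | $\frac23\zeta^{3/2}=-i\lambda\tilde h$ | $\lambda^{-1}$ |
| soft edge at an anchor | problem $X$ of [21, Sec. 2], $k=s=0$ | $\frac23\zeta^{3/2}=-i\lambda\tilde h$ | $\lambda^{-1/3}$ |

The third model is the Airy problem without the jump on the positive axis, with a logarithmic singularity at $0$. It is solvable by [21].

On the boundary of the disc, each model satisfies $\Psi=\Psi_\infty(\mathbb I+\mathcal O(\epsilon))e^{i\lambda\tilde h\sigma_3}$. Here $\Psi_\infty$ is $\zeta^{-\sigma_3/4}$ times a constant matrix. Put
$$M^p=H\,\Psi(\zeta)\,\sigma\rho^{\sigma_3/2},\qquad H=M^o\rho^{-\sigma_3/2}\sigma^{-1}e^{-i\lambda\tilde h\sigma_3}\Psi_\infty^{-1}.$$
The matrix $H$ has no jump and at most a square-root singularity, so it is analytic. By Lemma 4.1, $H\Psi_\infty$ is uniformly bounded on the circle. Hence $M^p(M^o)^{-1}=\mathbb I+\mathcal O(\epsilon)$ there, and $T(M^p)^{-1}$ is analytic in the disc.

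**Other inactive anchors, and corners.** Here $T(M^o)^{-1}$ jumps on a single arc in the disc. At a corner, we keep the inner lens boundary outside the disc.

The jump is $\mathbb I+f\mathcal N$, where $\mathcal N$ is analytic in the disc, uniformly bounded and nilpotent. It is an elementary triangular matrix conjugated by $\widehat Y$, or at a corner by the continuation of $\widehat Y$ from the outer side. By (4.4), the scalar $f$ is $\mathcal O(e^{-c\lambda|z-z_0|})$ at an anchor $z_0$ and $\mathcal O(e^{-c\lambda|z-z_0|^2})$ at a corner $z_0$.

Let $\mathcal Cf$ be the Cauchy transform of $f$ along the arc, extended slightly beyond the disc, and put
$$M^p=(\mathbb I+\mathcal N\,\mathcal Cf)M^o.$$
Then $T(M^p)^{-1}$ is analytic in the disc. The matching error is $\mathcal O(\lambda^{-1})$ at an anchor and $\mathcal O(\lambda^{-1/2})$ at a corner.

**Endpoints of $I$.** Suppose that $k$ sectors of $\mathbb C_+$ meet at an endpoint $\mu$. Then $Q$ has a zero of order $2k-2$ at $\mu$. Since $Q$ has at most eight zeros, $2\le k\le5$.

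Choose a conformal coordinate $\eta$, real on $\mathbb R$, such that $h=\mathrm{const}\pm\eta^k$ between the bands. Make all contours straight in $\eta$, and put $\zeta=\lambda^{1/k}\eta$. Write $\widehat Y=Y^\mu C$, where $Y^\mu$ is analytic in the disc and $C$ is piecewise constant, equal to a product of matrices $J(e^{i\varphi})^{\pm1}$.

Since $M$ is analytic at $\mu$, the matrix
$$G=e^{i\theta\sigma_3}M^{-1}Te^{F\sigma_3}C^{-1}$$
has the same jumps as $Te^{F\sigma_3}C^{-1}$. It therefore has the following properties.

1. It has no jump on the bands or on $\mathbb R$.
2. On the other rays its jumps are unipotent triangular, with off-diagonal entry $\mathcal O(e^{-c|\zeta|^k})$.
3. $\det G=1$ and $G(\bar z)^\dagger=G(z)^{-1}$.

By Sec. 4.1, $G=\mathsf B(z)e^{(F+i\theta)\sigma_3}C^{-1}$, where $\mathsf B$ is a piecewise analytic matrix built from $r$ and $r^*$. The signs in $h$ and $F_0$ change exactly when $C$ changes between diagonal and antidiagonal form. So Lemma 4.1 gives, between consecutive rays,
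$$G=\mathsf B_j\big(\mathbb I+\mathcal O(\eta\log\eta)\big)\zeta^{i\nu\sigma_3}e^{\pm i\zeta^k\sigma_3}.$$
Here the signs of $\nu$ and $\zeta^k$ are the same in all sectors. The constant matrices $\mathsf B_j$ stay in a compact subset of $SL(2,\mathbb C)$ as $\lambda$ and $\theta_0$ vary.

Let $G_0(\zeta)$ be this expression without the error term. Letting $\eta\to0$ in the jump and symmetry relations shows that $G_0$ also has properties 1–3. The same is true for every limit value of $(\mathsf B_j)$.

**Lemma 4.2.** *There is a matrix $X(\zeta)=\mathbb I+\mathcal O(\zeta^{-1})$ such that $XG_0^{-1}$ is entire. Both $X$ and the $\mathcal O$-term are bounded uniformly in $\lambda$.*

*Proof.* Take as unknown $X$ for $|\zeta|>1$ and $XG_0^{-1}$ for $|\zeta|<1$. This is an RHP on the unit circle and the rays outside it. The jumps have determinant $1$, tend to $\mathbb I$ exponentially, and have cyclic product $\mathbb I$ at each node. The problem is therefore Fredholm of index zero [16].

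Let $\mathbf x=\mathcal O(\zeta^{-1})$ be a row solution of the homogeneous problem, so that $\mathbf y=\mathbf xG_0^{-1}$ is entire. By property 3,
$$\mathbf y(\zeta)\mathbf y(\bar\zeta)^\dagger=\mathbf x(\zeta)\mathbf x(\bar\zeta)^\dagger=\mathcal O(\zeta^{-2}).$$
By Liouville's theorem $\mathbf y=0$ on $\mathbb R$, so $\mathbf x=0$. This proves solvability.

The solution depends continuously on $(\mathsf B_j)$, which ranges over a compact set, and $G_0$ is bounded near $0$ because $\nu$ is real. This gives the uniform bounds. ∎

Put $M^p=Y^\mu X(\zeta)Ce^{-F\sigma_3}$. The matching error on the circle is $\mathcal O(\lambda^{-1/k})$. On the rays, $T(M^p)^{-1}$ has the jump
$$\mathbb I+\mathcal O\big(|\eta\log\eta|\,e^{-c\lambda|\eta|^k}\big).$$
The remainder is $\mathcal O(\lambda^{-1/k}\log\lambda)$ in $L^\infty$ and $\mathcal O(\lambda^{-2/k}\log\lambda)$ in $L^1$.

### 4.4 The small norm Riemann–Hilbert problem

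Set $M^p=M^o$ outside the discs, and let $S=T(M^p)^{-1}$. Let $\kappa$ be the smallest of the following numbers that apply:

- $1$;
- $1/2$, if there is a corner;
- $1/3$, if an anchor is a soft edge;
- $1/k$, for each endpoint of $I$.

The jump $V_S$ of $S$ lives on a fixed contour and satisfies
$$\|V_S-\mathbb I\|_{L^\infty}\to0,\qquad\|V_S-\mathbb I\|_{L^1}+\|V_S-\mathbb I\|_{L^2}^2=\mathcal O(\lambda^{-\kappa}).$$
Hence $S\to\mathbb I$ off the contour, and $S=\mathbb I+S_1/z+\mathcal O(z^{-2})$ with $S_1=\mathcal O(\lambda^{-\kappa})$.

**Theorem 4.1.** *Let $A\ne B$ be arbitrary points of $\mathbb C_+$. In regime (T), for every real $\xi$, and in regime (S), there is exactly one admissible function. Its curve has genus $g\le3$, and*
$$q(x,t)=q^o(x,t)+\mathcal O(\lambda^{-\kappa}),\qquad\lambda\to+\infty,$$
*where $q^o$ is given by (4.2) and (4.3), and $1/5\le\kappa\le1$. The estimate is uniform for bounded $x'$ in (T) and for bounded $t$ in (S).*

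*Proof.* Near infinity $M=SM^o$, which gives the formula.

For uniqueness, fix $z\in\mathbb C_+\setminus(K\cup\Gamma)$ and choose the lenses and discs so that they avoid $z$. The second columns of $M$ and $T$ then agree at $z$. By (4.4), this column $M_2$ satisfies
$$v(z)=-\lim_{\lambda\to\infty}\lambda^{-1}\log\|M_2(z)\|.$$
The right side does not depend on the choice of $u$. So any two admissible functions agree on a dense set. ∎

In regime (S) we have $\Omega_+=\emptyset$, so the branch points in $\mathbb C_+$ are exactly $A$ and $B$. Thus the large-space limit is an elliptic wave whether or not the bands reach the real axis.

**Lemma 4.3.** *For fixed $\beta$, the function $u$ (locally uniformly) and the numerator of $Q$ depend continuously on $(\xi,\alpha)$. Any neighborhood of $\Sigma\cup\{A,B\}$ contains the bands for all nearby parameters.*

*Proof.* Let $\chi$ be a cutoff equal to $1$ on $K$. Adding a small multiple of $\chi\operatorname{Im}z$ to a minimizer gives a competitor for nearby parameters. So the minimal energy is upper semicontinuous. By Step 1 of Lemma 3.2, weak limits of minimizers are then minimizers, and the gradients converge strongly.

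By uniqueness, $Q$ is continuous in $L^1_{\rm loc}$, so its numerator is continuous. The identity $|\nabla u|=|Q|^{1/2}$ gives locally uniform convergence of $u$.

By the description $u=f(s_2)$ in Lemma 3.1, band points cannot accumulate at a point where $Q\ne0,\infty$ and the limit $u$ is harmonic. Since each band is connected and contains an anchor, the last claim follows. ∎

**Remark.** Suppose that at $\xi_0$ we have $I=\emptyset$, there is no corner, and every inactive anchor lies in $\Omega_+$. By Lemma 4.3 this configuration persists, and the same discs serve for all nearby $\xi$. The error $\mathcal O(t^{-1})$ is then uniform in $\xi$ near $\xi_0$.

## 5 The gas on $[ia,ib]$ with $\alpha\ne0$

Let $A=ia$, $B=ib$ and $\beta\ge0$. The reflection $z\mapsto-\bar z$ changes the sign of $\alpha$ in $\operatorname{Im}\vartheta$, so in the proofs we take $\alpha>0$. Let $\mathcal Q$ be the open first quadrant.

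### 5.1 Polarization

**Lemma 5.1.** *Consider either the present setting, or regime (S) with anchors in $\overline{\mathcal Q}$ that are not both imaginary. Then $u(z)>u(-\bar z)$ in $\mathcal Q$. The closed bands lie in $\overline{\mathcal Q}$ and meet the positive imaginary axis only at active anchors.*

*Proof.* Put $u^\sharp(z)=u(-\bar z)$. Replace $u$ by $\max(u,u^\sharp)$ in $\mathcal Q$ and by $\min(u,u^\sharp)$ in the second quadrant. Replace $K$ by its fold $\{|\operatorname{Re}z|+i\operatorname{Im}z:z\in K\}$.

The new pair is a competitor with the same energy, because values of $|\nabla u|$ are only exchanged. In regime (S) the same operation acts on $v$. In regime (T) the change has compact support, since $u-u^\sharp=(8\alpha+o(1))\operatorname{Re}z\operatorname{Im}z$ near infinity.

By uniqueness $u$ is unchanged. Hence $u\ge u^\sharp$ in $\mathcal Q$, and $u$ is harmonic off the folded arc. So the bands lie in $\overline{\mathcal Q}$, and $u-u^\sharp$ is superharmonic in $\mathcal Q$.

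This difference is not identically zero, by its behavior at infinity in (T) and at an anchor in (S). It is therefore positive, and Hopf's lemma gives
$$u(iy+s)-u(iy-s)\ge c(y)\,s\qquad\text{for }y>0\text{ and small }s>0.$$
At a point of a closed band that is not a pole of $Q$, Lemma 3.1 shows that the left side is $o(s)$. So no such point lies on the positive imaginary axis. ∎

Paths in $\Omega_+$ can be folded into $\overline{\mathcal Q}$. Hence all soft edges and inactive anchors lie in the closure of one component of $\Omega_+$. By Lemma 3.3(c), $I=\emptyset$ whenever there is no root.

### 5.2 The case of an inactive anchor

If $\xi\ge4\beta b^2$, then $u=\operatorname{Im}\vartheta$ is admissible with $K=\Gamma$. If $\xi<4\beta b^2$, then $\operatorname{Im}\vartheta(ib)<0$, so there is at least one band.

**Lemma 5.2.** *If an anchor $ic$ is inactive at $\xi_0$, then $u(ic)$ is strictly increasing in $\xi$ on $[\xi_0,\infty)$. If $\xi_0<4\beta b^2$, the band of the other anchor $ic'$ ends at a soft edge.*

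*Proof.* The first claim is clear for $\xi_0\geq4\beta b^2$, so let $\xi_0<4\beta b^2$.

Suppose that the band of $ic'$ has a root. Then in the second quadrant
$$u=\operatorname{Im}\Big[(\xi_0+2\alpha z+4\beta z^2-2\beta c'^2)\sqrt{z^2+c'^2}\Big].$$
For $c=a$ this gives $u(ia)=-2\alpha a\sqrt{b^2-a^2}<0$. For $c=b$ it gives $u(ib)=(\xi_0-4\beta b^2-2\beta a^2)\sqrt{b^2-a^2}<0$. Both are impossible. So the band ends at a soft edge $E$, and $E\in\mathcal Q$ by Lemma 5.1.

We now let $E$ and $\xi$ vary, as in Whitham theory [22]. Let $dh=P\,dz/R$ be the differential with real periods and behavior (3.2) on the curve branched at $ic'$, $E$ and their conjugates. Let $dp=\partial_\xi dh$, taken at fixed $E$.

At a point where $P(E)=0$, consider a variation $\delta E$. Then $\delta(P/R)\,dz$ is holomorphic with real periods, so it vanishes. This gives $(\delta P)(E)=-\frac12P'(E)\,\delta E$, and hence
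$$\delta\big[P(E)\big]=\tfrac12P'(E)\,\delta E.\tag{5.1}$$
Here $P'(E)\neq0$, because $Q$ has a simple zero at $E$. So $P(E)=0$ defines a smooth function $E(\xi)$ near $\xi_0$, and along it the total derivative of $dh$ in $\xi$ is $dp$.

Real periods and symmetry give $\operatorname{Im}h=0$ at both branch points. Therefore the band, which runs through regular points from a simple pole to a simple zero, persists. Cutting along it gives a function $u_\xi$ that satisfies (G1) and (G2). Its derivative is
$$\partial_\xi u_\xi(ic)=\operatorname{Im}p(ic),$$
where $p$ is continued from infinity through the second quadrant.

The function $-|\operatorname{Im}p|$, in $\mathbb C_+$, is the admissible function of regime (S) for the anchors $ic'$ and $E$. By Lemma 5.1 it has no zeros in the second quadrant or at $ic$. Hence $\operatorname{Im}p(ic)>0$.

For $\xi$ slightly larger than $\xi_0$ we thus have $u_\xi(ic)>0$. Both $ic$ and $E(\xi)$ then lie in the connected set $\Omega_0$, so (G3) holds and $u_\xi$ is the admissible function. Since $u(ic)$ is continuous in $\xi$, and $u(ic)>0$ implies that $ic$ is inactive, the monotonicity continues for all larger $\xi$. ∎

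We have $u(ib)=0$ at $\xi=4\beta b^2$. So $ib$ is active for every $\xi<4\beta b^2$.

Being a pole of $Q$ is an open condition, and Sec. 5.3 shows that $ia$ is active for $\xi\ll0$. Hence $ia$ is inactive exactly on a half-line $[\xi_2,\infty)$. Evaluating $u(ia)$ at $\xi=4\beta b^2$ shows that $\xi_2<4\beta b^2$ if $\beta>0$, and $\xi_2=0$ if $\beta=0$.

### 5.3 The case of fixed branch points

Let $\mathcal F$ be the set of $\xi$ for which the branch points are exactly $\pm ia,\pm ib$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $a/b$, and put
$$D=a^2-b^2(1-\mathbf E/\mathbf K)\in(0,a^2),\qquad \xi_c=2\beta(a^2+b^2)-\frac{4\beta a^2(b^2-a^2)}{D}.$$
For $\beta=1$, $\xi_c$ is the critical speed of [2, 6].

In this subsection $R=\sqrt{(z^2+a^2)(z^2+b^2)}$ is cut along $\Gamma\cup\bar\Gamma$. The differential with real periods is $P\,dz/R$, where
$$P=12\beta z^4+4\alpha z^3+\big(\xi+6\beta(a^2+b^2)\big)z^2+2\alpha(a^2+b^2)z+\big(\xi-2\beta(a^2+b^2)\big)(a^2-D)+4\beta a^2b^2.$$
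Indeed, the odd part of $P$ gives the exact differential $2\alpha\,dR$. The even part gives a differential that is real on $\Gamma$ and has zero integral over $[0,ia]$. We have
$$P(ia)=-D(\xi-\xi_c)+2i\alpha a(b^2-a^2)\neq0,\tag{5.2}$$
and likewise $P(ib)\ne0$.

Let $\tilde u_\xi=\operatorname{Im}\int_0^zP\,dz/R$ on $\mathbb C_+\setminus\Gamma$. It equals $2\alpha|R|$ on the right side of $\Gamma$ and $-2\alpha|R|$ on the left side. Moreover
$$\partial_\xi\tilde u_\xi=\operatorname{Im}p>0,\qquad p'=(z^2+a^2-D)/R,$$
by the maximum principle, and $p'>0$ on $\mathbb R$.

**Lemma 5.3.** *Let $\Lambda\subset\mathcal Q$ be a Jordan domain bounded by $\Gamma$ and an arc $K_1$. Suppose that $\tilde u_\xi<0$ on $(K_1\cap\mathbb C_+)\setminus\{ia,ib\}$. Then $\xi\in\mathcal F$, and $u=-|\tilde u_\xi|$ in $\Lambda$. There is either one isolated band, or two bands with roots on $K_1\cap\mathbb R$.*

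*Proof.* The zero set of $\tilde u_\xi$ in $\Lambda$ is a graph whose interior vertices have even degree. It can end only at the anchors and on $\mathbb R$. By the maximum principle it contains no loop and no path with both ends on $\mathbb R$.

By (5.2), exactly one zero ray leaves each anchor. This ray lies in $\Lambda$, because $\tilde u_\xi$ has opposite signs on $\Gamma$ and $K_1$. So the zero set is either one arc from $ia$ to $ib$, or two arcs from the anchors to $\mathbb R$.

Define $u=-|\tilde u_\xi|$ in $\Lambda$ and $u=\tilde u_\xi$ outside. This function is harmonic across $\Gamma$, where $R$ changes sign, and across $K_1\cap\mathbb C_+$ away from the anchors. It is therefore admissible, with these arcs as its bands. ∎

First take $K_1$ to be the right semicircle with diameter $\Gamma$. On it $|\tilde u_0|\le C\operatorname{Im}p$, since both functions vanish like a square root at the anchors. So the band is isolated for $\xi\ll0$.

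Next let $\xi_0\in\mathcal F$, and take $K_1$ to be the arc $K$ at $\xi_0$. Lemma 5.1 allows this choice. On $K_1$ we have $\tilde u_\xi=(\xi-\xi_0)\operatorname{Im}p$, so every $\xi<\xi_0$ belongs to $\mathcal F$. The set $\mathcal F=\{Q=P^2/R^2\}$ is closed by Lemma 4.3. Hence
$$\mathcal F=(-\infty,\xi_1].$$
At $\xi_1$ the anchor $ia$ is a pole of $Q$ by (5.2), so **$\xi_1<\xi_2$**.

Now let $\xi<\xi_0$. At the endpoints of the interval $I$ belonging to $\xi_0$, the normal derivative of $\tilde u_\xi$ is $(\xi-\xi_0)p'<0$. So any roots for $\xi$ lie in the interior of that interval, where $u\le 0$ on the upper side. In particular, if that interval is empty or a point, the band is isolated for all $\xi<\xi_0$.

Let $\xi_*\le\xi_1$ be the supremum of the $\xi$ with an isolated band. It follows that the band is isolated for all $\xi<\xi_*$. For $\xi_*<\xi<\xi_1$ there are two distinct roots, each with $k=2$.

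For an isolated band, RHP 2 can be deformed so that the band is $\Gamma$ and the bridge is $[-ia,ia]$. Then (4.2) gives
$$\psi=-\frac{\pi b}{\mathbf K}\big(x-2\beta(a^2+b^2)t-x_0\big),\qquad\varphi=\varphi_0-2\alpha(a^2+b^2)t,$$
where
$$x_0=\frac1\pi\int_a^b\frac{\log|r(is)|}{|R(is)|}\,ds,\qquad\varphi_0=\frac2\pi\int_a^b\frac{s\arg r(is)}{|R(is)|}\,ds.$$

Up to a constant conjugation, $\widehat Y$ is the outer parametrix of [6, Sec. 3.2]. Its theta quotient, rewritten by Landen's transformation, gives
$$q^o=\frac{i(b-a)\,e^{2i\alpha(a^2+b^2)t-i\varphi_0}}{\operatorname{dn}\big((a+b)(x-2\beta(a^2+b^2)t-x_0);\,m\big)},\qquad m=\frac{2\sqrt{ab}}{a+b},\tag{5.3}$$
where $m$ is the modulus.

### 5.4 The sector diagram

For $\xi_1<\xi<\xi_2$ both anchors are active and $\xi\notin\mathcal F$. So there is at least one soft edge, and the genus is two or three.

At $\xi_2$, the numerator of $Q$ has a simple zero at each inactive anchor and at the soft edge, if there is one. These two zeros stay simple and non-real under perturbation. For $\xi$ slightly below $\xi_2$ they are soft edges, so the genus is three. Together with Theorem 4.1, we have proved the following.

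**Theorem 5.1.** *Let $\Gamma=[ia,ib]$, $\alpha\ne0$ and $\beta\ge0$. There are numbers*
$$\xi_*\le\xi_1<\xi_2\le4\beta b^2,$$
*independent of $r$, with $\xi_2<4\beta b^2$ exactly when $\beta>0$, such that the gas behaves as follows along $x=\xi t+\mathcal O(1)$ as $t\to+\infty$.*

| Sector | Bands | Leading term $q^o$ | Error |
|---|---|---|---|
| $\xi>4\beta b^2$ | none | $0$ | $\mathcal O(e^{-ct})$ |
| $\xi_2\le\xi<4\beta b^2$ | one, with a soft edge | modulated elliptic wave | $\mathcal O(t^{-1})$ |
| $\xi_1<\xi<\xi_2$ | two, with two soft edges | genus three | $\mathcal O(t^{-1})$ |
| | *or* two, with a soft edge and a root | genus two | $\mathcal O(t^{-\kappa})$ |
| $\xi_*<\xi<\xi_1$ | two, with two roots | elliptic wave with branch points $\pm ia,\pm ib$ | $\mathcal O(t^{-1/2})$ |
| $\xi<\xi_*$ | one, isolated | the travelling wave (5.3) | $\mathcal O(t^{-1})$ |

*The sector $\xi_1<\xi<\xi_2$ is never empty, and its genus is three near $\xi_2$. Theorem 4.1 covers the remaining boundary rays.*

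### 5.5 The cases of small $\alpha$ and small $a$

**Proposition 5.1.** *(i) Fix $\beta>0$, $a$ and $b$. For small $\alpha\neq 0$ we have $\xi_*=\xi_1$, and the genus is three throughout $(\xi_1,\xi_2)$. As $\alpha\to0$,*
$$\xi_1=\xi_c-\frac{2a(b^2-a^2)}{\sqrt3\,D}|\alpha|+o(\alpha),\qquad\xi_2=\xi_c+\frac{2a(b^2-a^2)}{\sqrt3\,D}|\alpha|+o(\alpha).$$

*(ii) Fix $\alpha\ne0$, $\beta\ge0$ and $b$. For small $a$ we have $\xi_*<\xi_1$.*

*Proof.* (i) For $\alpha=0$ the admissible function is the one constructed in [2, 3]. For $\xi<\xi_c$ the band is $\Gamma$ and is isolated. For $\xi=\xi_c$ it is $\Gamma$, with a soft edge at $ia$. For $\xi>\xi_c$ we have $u(ia)>0$.

Lemma 4.3, and Lemma 5.3 with $K_1$ a circular arc close to $\Gamma$, show that $\xi_*,\xi_1,\xi_2\to\xi_c$. By Lemma 4.3 again, for $\xi\in[\xi_*,\xi_2]$ the bands stay near $\Gamma$, and any zero of $Q$ on them stays near $ia$. In particular there are no roots. So $\xi_*=\xi_1$, and the genus is three on $(\xi_1,\xi_2)$.

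An isolated band persists under small changes of $\xi$, by Lemma 4.3. Hence there is a corner at $\xi_1$.

Write $z=ia+i\delta$. At $(\xi,\alpha)=(\xi_c,0)$, the number $p_0=iP'(ia)$ is real because $P$ is even, and nonzero because $Q$ has a simple zero at $ia$. Put $\delta_0=-P(ia)/p_0$.

At $\xi_1$ the corner is the zero $\delta=\delta_0(1+o(1))$ of $P$. On the scale $|\delta|\sim|\delta_0|$, the differential $dh$ is asymptotic to a real multiple of $(\delta-\delta_0)\delta^{-1/2}d\delta$. Since $u$ vanishes at $ia$ and at the corner,
$$\operatorname{Im}\delta_0^{3/2}=o(|\delta_0|^{3/2}).$$
So the limit points of $\arg\delta_0$ lie in $\{0,\pm2\pi/3\}$. If the limit were $0$, the rescaled bands would tend to $(0,1)$ and $(1,\infty)$, because the band from $ib$ arrives along the positive $\delta$-axis. They would meet at angle $\pi$, whereas the angle at a corner is $\pi/2$. Hence $|\arg\delta_0|\to2\pi/3$ at $\xi_1$.

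At $\xi_2$, formula (5.1) places the soft edge at $\delta=2\delta_0(1+o(1))$. The anchor $ia$ lies on one of the two zero rays from this edge that are not bands. So $|\arg(-\delta_0)|\to2\pi/3$.

In both cases $|\operatorname{Re}P(ia)|/|\operatorname{Im}P(ia)|\to1/\sqrt3$, and the real parts have opposite signs. The formulas now follow from (5.2) and $\xi_1<\xi_2$.

(ii) Apply Lemma 5.3 with $\Lambda=\mathcal Q\cap\{|z|<2b\}$. Let $P_e$ be the even part of $P$. For $\xi<-6\beta(a^2+b^2)$, the function $P_e(is)$ increases with $s>0$. Also $\int_0^aP_e(is)\,ds/R(is)=0$, and $R(is)<0$ for $s>b$. So $\tilde u_\xi<0$ on $(0,ia)$ and on $(ib,i\infty)$.

On $|z|=2b$ we have $\operatorname{Im}p\ge c\operatorname{Im}z$ and $|\tilde u_0|\le C\operatorname{Im}z$, uniformly for small $a$. So there is $\xi^0$, independent of small $a$, such that the lemma applies for all $\xi\le\xi^0$. In particular $\xi_1\ge\xi^0$.

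Fix $\xi=\xi^0-1$. As $a\to0$,
$$P(s)\to s\big(12\beta s^3+4\alpha s^2+(\xi+6\beta b^2)s+2\alpha b^2\big),$$
which is positive at some fixed small $s>0$. Just above this real point, $u=-\tilde u_\xi$. For an isolated band, however, $u=\tilde u_\xi$ near $\mathbb R$. Hence $\xi_*\le\xi^0-1<\xi_1$. ∎

## 6 Conclusions and discussions

We have found the long-time asymptotics of the Hirota soliton gas on every ray, for $\beta\ge0$ and arbitrary spectral endpoints. This settles the two questions of [6] for analytic zero-free densities. For $\beta=0$ it removes both hypotheses of [7] on the endpoints. For the vertical segment and $\alpha\ne0$, formula (5.2) shows that a soft edge never reaches the second anchor. This is why a sector of higher genus always intervenes.

Several questions remain open.

- The bands move far from $\Gamma$, so we use the analyticity of $r$ on the whole region that they sweep. The merely continuous densities allowed in the definition of the gas in [6] are not covered.
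- For $\beta<0$ the set $\Omega_-$ has two sectors at infinity, and Lemma 3.3 does not apply.
- We have not determined the set of genus-two rays inside $(\xi_1,\xi_2)$ for general $\alpha$.
- We have not computed the coefficient of $t^{-1/2}$ in the sectors with roots, or the double-scaling behavior near the transition rays.

## References

[1] V. E. Zakharov, Kinetic equation for solitons, Sov. Phys. JETP 33, 538–541 (1971).

[2] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, Rigorous asymptotics of a KdV soliton gas, Commun. Math. Phys. 384, 733–784 (2021).

[3] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, A. Minakov, Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation, Comm. Pure Appl. Math. 76, 3233–3299 (2023).

[4] M. Bertola, T. Grava, G. Orsatti, $\bar\partial$-problem for focusing nonlinear Schrödinger equation and soliton shielding, arXiv:2409.14825.

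[5] R. Hirota, Exact envelope-soliton solutions of a nonlinear wave equation, J. Math. Phys. 14, 805–809 (1973).

[6] W. Weng, Z. Yan, Large-space and long-time asymptotic behaviors of $N_\infty$-soliton solutions for the focusing Hirota equation, arXiv:2401.08924.

[7] D. Yan, X. Geng, J. Wei, Large-space and large-time asymptotics for the focusing nonlinear Schrödinger soliton gas, arXiv:2605.21091.

[8] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, Ann. of Math. 137, 295–368 (1993).

[9] P. Deift, S. Venakides, X. Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann–Hilbert problems, Int. Math. Res. Not. 1997, 285–299.

[10] A. A. Gonchar, E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, Math. USSR Sb. 62, 305–348 (1989).

[11] S. Kamvissis, E. A. Rakhmanov, Existence and regularity for an energy maximization problem in two dimensions, J. Math. Phys. 46, 083505 (2005).

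[12] M. Bertola, A. Tovbis, Dirichlet energy and focusing NLS condensates of minimal intensity, arXiv:2412.19373.

[13] G. Biondini, D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schrödinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability, Comm. Pure Appl. Math. 70, 2300–2365 (2017).

[14] A. Boutet de Monvel, J. Lenells, D. Shepelsky, The focusing NLS equation with step-like oscillating background: the genus 3 sector, Commun. Math. Phys. 390, 1081–1148 (2022).

[15] F. Brock, A. Yu. Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. 352, 1759–1796 (2000).

[16] X. Zhou, The Riemann–Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20, 966–986 (1989).

[17] V. Šverák, On optimal shape design, J. Math. Pures Appl. 72, 537–551 (1993). For the formulation by weak limits, see A. Henrot, M. Pierre, *Shape Variation and Optimization*, Ch. 3 (EMS, 2018).

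[18] M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, Commun. Math. Phys. 354, 525–547 (2017); arXiv:1601.00875.

[19] A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche, M. Vanlessen, The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, Adv. Math. 188, 337–398 (2004).

[20] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52, 1491–1552 (1999).

[21] T. Claeys, A. Its, I. Krasovsky, Higher order analogues of the Tracy–Widom distribution and the Painlevé II hierarchy, Comm. Pure Appl. Math. 63, 362–412 (2010); arXiv:0901.2473.

[22] I. M. Krichever, Method of averaging for two-dimensional "integrable" equations, Funct. Anal. Appl. 22, 200–213 (1988).
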